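\documentclass{amsart}
\usepackage{amsmath,amssymb,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\renewcommand{\P}{\mathbf P}
\newcommand{\Q}{\mathbf Q}
\newcommand{\CC}{\mathbf C}
\newcommand{\K}{\mathbf K}
\newcommand{\HH}{\mathcal H}
\newcommand{\Mb}{\overline M}
\newcommand{\s}{\mathbf s}
\newcommand{\Dt}{\Delta_{\rm tr}}
\newcommand{\Dd}{\Delta_{\rm dis}}
\newcommand{\Dn}{\Delta_{\rm nod}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}

\title{Slope bounds for sweeping families of $d$-gonal curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that a complete family of nodal degree $d$ covers of the line through a general cover of large genus has slope at most $C/\log d$, where $C$ is an absolute constant. The limiting slopes $8$ and $7$ of hyperelliptic and trigonal curves thus begin a sequence that tends to zero. The bound comes from an effective divisor on the Hurwitz space, which we obtain by counting sections and estimating heights.
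\end{abstract}
\maketitle

\section{Introduction}

The slope of a complete one-parameter family of curves is the ratio $\delta/\lambda$ of its number of nodes to the degree of its Hodge bundle. A subvariety of $\Mb_g$ that is swept out by stable families of slope $s_0$ lies in the stable base locus of $s\lambda-\delta$ for all $s<s_0$. Slopes of sweeping families therefore constrain the log canonical models of $\Mb_g$, and the first subvarieties for which one wants to know them are the loci of curves of fixed gonality. The questions of Stankova-Frenkel \cite[\S13]{SF} and of Deopurkar and Patel \cite{DP} have the following asymptotic form.

\begin{question}
How large can the slope of a family through a general $d$-gonal curve of large genus be? What happens to the answer as $d$ grows?
\end{question}

As $g\to\infty$, the sharp bound tends to $8$ for $d=2$ by Cornalba and Harris \cite{CH}, and to $7$ for $d=3$ \cite{BS,DP}. Patel \cite{P} obtained the limits $13/2$ and $31/5$ for $d=4$ and $d=5$, along arithmetic progressions of genera. These results use structure theorems that exist only in low degree. At the other extreme, Bakker and Grushevsky \cite{BG} recently proved that the slope of $\Mb_g$ itself has order $(\log g)^{-2}$. Their theorem gives no bound on the $d$-gonal locus, whose codimension is about $g$.

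In this article we show that, for families of nodal covers, the bound tends to zero with $d$. Let $\HH=\HH_{d,g}$ be the stack of finite maps of degree $d$ from connected nodal curves of arithmetic genus $g$ to smooth rational curves. It is swept out by complete curves, for example by the preimages of general pencils of branch divisors.

\begin{theorem}[Theorem~\ref{thm:divisor} and Corollary~\ref{cor:slope} below]\label{thm:main}
There is an absolute constant $C$ with the following property. For every $d\ge3$ and all sufficiently large $g$, there is an effective divisor in $\HH_{d,g}$ such that every complete curve $B\to\HH_{d,g}$ not contained in it satisfies
\[ \delta\cdot B\le\frac{C}{\log d}\,\lambda\cdot B.\]
\end{theorem}

Equivalently, such a fibration has $\omega^2\ge(12-C/\log d)\lambda$. Some divisor must be excluded, since pencils of curves of bidegree $(d,n)$ on $\P^1\times\P^1$ have slope greater than $6$. The theorem has two limitations. It does not treat stable families in which the $g^1_d$ fails to extend to a finite map on a nodal model. Also, we do not claim that the rate is sharp; the analogy with \cite{BG} suggests $(\log d)^{-2}$.

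We start from the method of Bakker and Grushevsky, which goes back to Tai \cite{T}: one counts sections by restricting them repeatedly to the nodal divisor. The result is a large space of sections vanishing to high order along $\delta$, but on a space of covers with many marked pairs of points. On $\Mb_g$ the marked points are easily forgotten. Here the two points of each pair lie in one fiber of the cover, and forgetting them costs a multiple of the height of the pencil, which cancels the whole gain.

We slide each pair into a ramification point instead. This is cheap if the section has small multiplicity there, and the main task is to show that sections of large multiplicity are exponentially rare. For this we prove an inequality in the spirit of Dyson's lemma (compare \cite{V}) on the curve of pairs. The generality of the cover enters through the stable homology of Hurwitz spaces, due to Landesman and Levy \cite{LL}, and through the gonality of expanding covers \cite{EHK,Kas}.

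Section~\ref{sec:spaces} introduces the divisor classes and a compactification. Section~\ref{sec:volumes} estimates the volumes that replace the Weil--Petersson volumes of \cite{BG}. Section~\ref{sec:pairs}, which can be read independently, studies heights on the curve of pairs. Section~\ref{sec:divisors} constructs the divisor.

We work over $\CC$ and put $b=2g+2d-2$. The letters $c$ and $C$ denote positive absolute constants that may change from line to line. Since $\delta\le12\lambda$ on stable families, only large $d$ is at issue (see also Proposition~\ref{prop:hodge}). We take $d$ large and then $b$ large in terms of $d$; the symbol $o(b)$ refers to fixed $d$. The braid group acts transitively on generating sequences of transpositions of given length and product \cite{Kl}. Our Hurwitz spaces are therefore irreducible, even after ordering the branch points and the points of a fiber.

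The volume of a graded linear series $U$ on an $n$-fold is $\vol U=\lim\dim U_N/N^n$, with $N$ sufficiently divisible. Thus a nef divisor $L$ has volume $L^n/n!$. We use three standard facts \cite{KK,LM}. The volume is log-concave under products of series. It is approximated by finitely generated subseries. It is the integral of the volumes of the series of leading coefficients along a divisor, or along a partial flag.

\section{Nodal covers and a compactification of the Hurwitz space}\label{sec:spaces}

\subsection{Divisors on the space of nodal covers}
The stack $\HH$ is smooth, and passing to the branch divisor is a quasi-finite map. So the complement of the simply branched locus consists of divisors along which just two branch points $p_i,p_j$ meet. Let $\Dt$, $\Dd$, $\Dn$ be the $\Q$-divisors with local equation $p_i-p_j$ along which the two transpositions share one letter, no letter, or both letters. Write $\delta=\delta_0+\delta_{\rm sep}$ according as the node is nonseparating or separating.

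On the universal target, let $H$ be minus half the relative canonical class and let $\Br$ be the branch divisor. Define the class $h$ on $\HH$ by $\Br=bH+h$. Then
\begin{equation}\label{eq:relations}
\delta=2\Dn,\qquad (b-1)h=\Dt+\Dd+\Dn,\qquad 12\lambda=\tfrac13\Dt+3\Dn-3h.
\end{equation}
The second relation is the class of the discriminant, and the third is a case of \eqref{eq:lambda} below.

\begin{proposition}\label{prop:hodge}
Let $d\ge3$ and $b\ge12d^2$. On a complete curve $B\to\HH$ that meets the simply branched locus,
\[ bh\le48d^2\lambda\qquad\text{and}\qquad b\,\delta_{\rm sep}\le Cd^2\lambda.\]
\end{proposition}
\begin{proof}
Let $\mathcal C\to B$ be the family and $R=\omega+2H$ its ramification divisor. We have $H^2=0$, $\omega H=h\ge0$, and $\omega^2\le12\lambda$.

In the universal two-pointed curve over $B$, the locus where the two points have the same image is the sum of the diagonal $\Delta$ and an irreducible surface $Z$. Let $R_1,R_2$ be the two pullbacks of $R$. On $Z$,
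\[ \Delta^2=-\omega R,\quad \Delta R_i=R^2,\quad R_i^2=(d-1)R^2,\quad R_1R_2=2bh-R^2.\]
The class $\Delta-(R_1+R_2)/(2d-2)$ has degree zero on the fibers of $Z$, so its square is not positive. This says that
\[ \frac{bh}{(d-1)^2}\le\omega R+\Big(\frac3{2(d-1)}+\frac1{2(d-1)^2}\Big)R^2\le24\lambda+6h,\]
which gives the first inequality.

For the second, make a base change so that $R$ is a sum of $b$ sections, and pass to the minimal resolution. For one such section $r$, the class $dr-H$ has degree zero on the fibers, and nonzero degree on each side of each separating node. The Hodge index theorem gives $\delta_{\rm sep}\le-(dr-H)^2=d^2\omega r+2dHr$. Now sum over $r$.
\end{proof}

\subsection{Clusters of branch points}
A sequence of transpositions in $S_d$ defines a graph on $\{1,\dots,d\}$. Its \emph{type} $s$ records the product of the sequence, the vertex sets of the components of the graph, and the number of edges in each component. Types can be multiplied and conjugated, so braid groups act on tuples of types. Let $|s|$ be the number of edges and $k(s)$ the number of non-isolated vertices. Call $s$ \emph{connected} if only one component has edges. Put
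\[ w(s)=d-\sum_{\text{trees}}\frac1{\#\text{vertices}},\qquad \gamma(s_1,\dots,s_r)=\sum_i w(s_i)-w(s_1\cdots s_r).\]
The first sum runs over the components that are trees, including isolated vertices. A transposition has $w=3/2$. Adding one connected piece at a time shows that $\gamma\ge0$, and hence that $w(s)\le3|s|/2$. If two connected types share $i$ non-isolated vertices, then
\begin{equation}\label{eq:gamma}
\gamma(s,s')\ge i/3.
\end{equation}

The pure braid orbit of a tuple $\s=(s_1,\dots,s_r)$, taken up to conjugation, defines a normal finite cover $\Mb(\s)$ of $\Mb_{0,r+1}$. We call the last marked point $\infty$. If the product permutation is trivial, the orbit also defines a normal finite cover $X(\s)$ of the Fulton--MacPherson space $\P^1[r]$ \cite{FM}. Write $\langle\,\cdot\,\rangle$ for the integral over such a cover divided by its degree.

Let $\Delta_S$ be the pullback of the divisor where the points of $S\subset\{1,\dots,r\}$ come together. On each of its components we have the tuple $\s_S$ of colliding types and their product $s_S$. Define
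\[ \kappa=\sum_i w(s_i)\psi_i-\sum_Sw(s_S)\Delta_S,\qquad L=\sum_S\gamma(\s_S)\Delta_S,\]
where on $\Mb(\s)$ we add the term $w(s_1\cdots s_r)\psi_\infty$ to $\kappa$. Let $\sigma_i$ be the class of $\{p_i=\infty\}$ on $X(\s)$. The sum $\sum_{S\ni i}\Delta_S$ equals $\psi_i+2\sigma_i$ on $X(\s)$, and $\psi_i+\psi_\infty$ on $\Mb(\s)$. Therefore
\begin{equation}\label{eq:L}
L=\kappa+2\sum_iw(s_i)\sigma_i\ \text{ on }X(\s),\qquad L=\kappa+\gamma(\s)\psi_\infty\ \text{ on }\Mb(\s).
\end{equation}
Up to finite covers, a component of $\Delta_S$ is the product of $\Mb(\s_S)$ and the space in which $\s_S$ is replaced by $s_S$. By the formula for the normal bundle, $\kappa$ restricts to the sum of the classes $\kappa$ of the two factors.

\begin{proposition}\label{prop:nef}
The class $\kappa$ is nef on $\Mb(\s)$, and $L$ is nef on $X(\s)$.
\end{proposition}
\begin{proof}
First let all $s_i$ be transpositions. For a permutation, let $\ell$ be the sum of the reciprocals of its cycle lengths. Apply the relation $\kappa_1=12\lambda-\delta+\psi$ to the admissible cover, marked at all points over the markings of the target. Its log dualizing sheaf is a pullback, and we get the formula of \cite{KKZ}:
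\begin{equation}\label{eq:lambda}
12\lambda=\sum_{\text{markings }a}(d-\ell_a)\psi_a-\sum_S(d-\ell_S)\Delta_S.
\end{equation}
Now mark only the points over $\infty$ and contract the unmarked rational tails. Over $\Delta_S$ these tails correspond to the trees of $s_S$. The same relation then shows that $\kappa$ is the class $\kappa_1$ of the stabilized marked cover, with unstable connected components discarded. This class is nef. The case of a general tuple follows by restricting to a boundary stratum.

On a stratum of $X(\s)$, formula \eqref{eq:L} expresses $L$ as a sum of such nef classes, a nonnegative combination of the $\sigma_i$, and an effective boundary divisor. So $L$ is nonnegative on every curve that meets the interior of the stratum.
\end{proof}

When $\s$ consists of $b$ transpositions generating $S_d$, we write $X_b$ for $X(\s)$. It compactifies the space of simply branched covers of a fixed $\P^1$ with ordered branch points. On $X_b$ we let $h$ denote the divisor $\sum_i\{p_i=\infty\}$.

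\section{Evaluating the volumes}\label{sec:volumes}

In this section we estimate $v(b,D)=\vol(X_b/S_b,\,L+Dh)$. We do not need the exact growth rate, but it is essential that the upper and lower bounds have the same one.

\begin{theorem}\label{thm:volume}
There is a number $\rho=\rho(d)$ with $cd\le\rho\le Cd$ such that
\begin{align*}
v(b,D)&\le\rho^b\exp\big(b/d+Cd(D+3)\big)&&\text{for }D\ge0,\\
v(b,D)&\ge\rho^be^{-o(b)}&&\text{for }D\ge b/(2d^2).
\end{align*}
\end{theorem}

We expand $L$ repeatedly into boundary divisors, as in the recursions for the volumes of $\Mb_{0,n}$ \cite{KMZ}. Define conjugation-invariant functions $F_t\ge0$ on types, for $0\le t\le1$. The function $F_0$ is the indicator of the transpositions, and
\begin{equation}\label{eq:ode}
\frac d{dt}F_t(s)=\sum_{r\ge2}\frac1{r!}\sum_{s_1\cdots s_r=s}\gamma(\s)\,\big\langle e^{(1-t)\kappa}\big\rangle_{\Mb(\s)}\prod_iF_t(s_i).
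\end{equation}
Put $F=F_1$. Let $s_*$ be the connected type with $b$ edges, $d$ vertices, and trivial product, and set
\[ z(D)=\frac1{d!}\sum_{r\ge1}\frac{D^r}{r!}\sum_{s_1\cdots s_r=s_*}\prod_i|s_i|F(s_i).\]

\begin{lemma}\label{lem:clusters}
\begin{enumerate}
\item We have $z(D)\le v(b,D)\le z(D+3)$.
\item If $s$ is not connected, then $F(s)=0$.
\item We have $(|s|-1)F(s)\ge\frac12\sum_{s's''=s}\gamma(s',s'')F(s')F(s'')$.
\item The sum of $F(s)$ over the types with $|s|=j$ and $k(s)=k$ is at most $\binom dk(Ck)^j$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) On $X(\s)$ let $A_t=(1-t)\kappa+\mu(t)\sum|s_i|\sigma_i$, and put
\[ \Phi(t)=\sum_r\frac1{r!}\sum_{s_1\cdots s_r=s_*}\langle e^{A_t}\rangle_{X(\s)}\prod_iF_t(s_i).\]
The class $A_t$ restricts on $\Delta_S$ to $(1-t)\kappa$ on the first factor plus $A_t$ on the second. The sheets near $\Delta_S$ are indexed by tuples, and the weights $\prod F_t(s_i)$ are braid invariant. So \eqref{eq:ode} says exactly that differentiating the weights amounts to inserting $L$:
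\begin{equation}\label{eq:Phi}
\Phi'(t)=\sum_r\frac1{r!}\sum_{\s}\big\langle(A_t'+L)\,e^{A_t}\big\rangle\prod_iF_t(s_i).
\end{equation}
Here $A_t'+L=\sum(2w(s_i)+\mu'|s_i|)\sigma_i$. Take $\mu=D+3(1-t)$ or $\mu=D+3$. In both cases $A_t$ is nef and $\Phi(0)=d!\,v(b,D)$. In the first case $\Phi$ decreases to $d!\,z(D)$, and in the second it increases to $d!\,z(D+3)$.

(2) Suppose that $\s$ splits into two groups with disjoint supports. If $r=2$, then $\gamma(\s)=0$. If $r\ge3$, then $\kappa$ is pulled back from the product of the spaces of the two groups, which has dimension at most $r-3$; so $\kappa^{r-2}=0$. Now use induction in \eqref{eq:ode}.

(3) Substitute $y\mapsto ty$ in the integral form of \eqref{eq:ode} and use $1-ty\ge1-y$. Induction on $|s|$ gives $F_{tx}(s)\ge t^{|s|-1}F_x(s)$ for $t,x\in[0,1]$. Insert the case $x=1$ into the terms of \eqref{eq:ode} with $r=2$, and integrate.

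(4) Let $s$ be connected with $j\ge2$, and put $u=3j/2$. Form $\Phi$ as above from the spaces $\Mb(\s)$ with $r\ge2$ and product $s$, using $A_t=(1-t)(\kappa+u\psi_\infty)$. Then \eqref{eq:Phi} holds with $A_t'+L=(\gamma(\s)-u)\psi_\infty$, so $\Phi$ decreases. Hence \eqref{eq:ode} gives $F(s)\le u\Phi(0)$.

It remains to bound $\langle(\kappa+u\psi_\infty)^{j-2}\rangle$ for a tuple of $j\ge3$ transpositions. We have $\langle\psi_\infty^{j-2}\rangle=1$. The curve class $\psi_\infty^{j-3}$ is represented by the ruled surface $\mathbf F_1$, with $\infty$ as the directrix and $j$ general lines as the other sections. On the degree $k$ cover, the pullback of a line has square $k$ and meets the log dualizing class in $j-k$, per unit of degree of the base. The Hodge index theorem gives $\langle\kappa\psi_\infty^{j-3}\rangle\le j^2/k$. By the Khovanskii--Teissier inequality,
\[\langle(\kappa+u\psi_\infty)^{j-2}\rangle\le(Cj^2/k)^{j-2}.\]
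There are at most $\binom dkk^{2j}$ tuples, and we divide by $j!\,(j-2)!$. This gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:volume}]
Let $a_j=\sum_{|s|=j}F(s)$ and $m_j=\sum_{|s|=j}k(s)F(s)$, and put $\rho=\limsup a_j^{1/j}$. Part (4) of the lemma gives $\rho\le Cd$. Random conjugates of $s'$ and $s''$ share $k(s')k(s'')/d$ vertices on average. So (2), (3) and \eqref{eq:gamma} give
\begin{equation}\label{eq:quadratic}
ja_j\ge\frac1{6d}\sum_{j'+j''=j}m_{j'}m_{j''}.
\end{equation}

A tree with $j$ vertices can be extended by an edge in $j(d-j)$ ways. By (3), the trees with $j_0=\lfloor d/2\rfloor$ edges therefore have total weight at least $(d/6)^{j_0}$. Let $a_j^*$ be the part of $a_j$ coming from types with $k(s)\ge d/2$. The argument for \eqref{eq:quadratic} gives $a_{2j}^*\ge d\,(a_j^*)^2/(48j)$. Thus $da_j^*/(96j)$ is at least squared when $j$ is doubled. Starting from $j_0$, we get $\rho\ge cd$.

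By (4) and $\rho\ge cd$, the types with $|s|=j$ and $k(s)\le c\min(j,d)$ have total weight at most $(\rho/2)^j$ if $c$ is small. Put $A(J)=\sum_{j\le J}ja_j\rho^{-j}$. For $J\ge d$ it follows that $\sum_{j\le J}m_j\rho^{-j}\ge c(d/J)(A(J)-2)$. By \eqref{eq:quadratic},
\[ A(2J)\ge c\,\frac d{J^2}\,A(J)^2\qquad\text{whenever }A(J)\ge4.\]
So a constant multiple of $dA(J)/J^2$ is at least squared when $J$ is doubled. Since $A(J)$ grows subexponentially, this forces $A(J)\le CJ^2/d$ for all $J\ge d$. At $x=e^{-1/d}/\rho$ we therefore have $\sum_j ja_jx^j\le Cd$. The upper bound follows from
\[v(b,D)\le z(D+3)\le x^{-b}\exp\Big((D+3)\sum_jja_jx^j\Big).\]

For the lower bound, fix $j\ge2d$ and put $q=\lfloor(b-3d)/j\rfloor$. Any product of $q$ types with $j$ edges can be completed to $s_*$ by $b-qj$ transpositions. Since $Dj\ge q$,
\[ z(D)\ge\frac{(Dja_j)^q}{d!\,(q+b-qj)!}\ge a_j^{b/j}e^{-o(b)}.\]
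Finally, choose $j$ with $a_j^{1/j}$ arbitrarily close to $\rho$.
\end{proof}

\section{Heights on the curve of pairs}\label{sec:pairs}

For a simply branched cover, let $Z$ be the smooth complete curve of ordered pairs of distinct points in a fiber. It is irreducible, and the map $z\colon Z\to\P^1$ has degree $d_2=d(d-1)$. Over a branch point $p_i$ there are $2d-3$ ramification points, all simple. Let $T_i$ be twice their sum. One of them, which we call $r_i$, is the point where the two members of the pair coincide.

Let $\K_k$ be the function field of $X_b/(S_k\times S_{b-k})$. On the generic curve $Z$ over $\K_k$, put $R'=\sum_{i>k}r_i$. Call a real divisor \emph{special} if it is supported over $p_1,\dots,p_k$. Throughout this section, $k\le b/10$. Our aim is to show that a divisor containing a large multiple of $R'$ has large height.

\subsection{Points of small degree}

\begin{lemma}\label{lem:gonality}
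On the geometric generic curve $Z$, every rational function that is not a function of $z$ has degree at least $cbd$.
\end{lemma}
\begin{proof}
By Kassabov \cite{Kas}, the groups $S_d$ have generating sets of bounded size whose Cayley graphs are expanders. These define Galois covers $G_d\to\P^1$ with group $S_d$, branched over a fixed finite set. By \cite[Theorem~8]{EHK}, the gonality of such an expanding family grows linearly with the degree, so $G_d$ has gonality at least $c\,d!$.

Attach $\lfloor cb/d\rfloor$ copies of $G_d\to\P^1$ to a central line along unramified fibers. At each branch point of each copy, attach a line carrying fewer than $d$ transpositions that cancel the monodromy. Put the remaining branch points on the central line in equal pairs. This is an admissible degeneration of the Galois closure of the generic cover.

Let $f$ be a function on $Z$ that is not a function of $z$. Its conjugates $f_{12},f_{34},f_{56},f_{78}$ are then distinct. Let $\chi$ be their cross-ratio. The subgroup $S_3\subset S_d$ permuting the first three pairs acts on $\chi$ through the anharmonic group, which has no fixed point on $\P^1$. Hence the specialization of $\chi$ is nonconstant on every copy of $G_d$, and
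\[ c\,(b/d)\,d!\le\deg\chi\le4\,(d-2)!\,\deg f.\qedhere\]
\end{proof}

\begin{proposition}\label{prop:points}
There is $k_0=k_0(d)$ such that the following holds for $k\ge k_0$. Let $\K$ be a finitely generated purely transcendental extension of $\K_k$. Then every closed point of $Z_\K$ of degree less than $cbd$ is special, or is $R'$, or is a full fiber of $z$.
\end{proposition}
\begin{proof}
We use the theorem of Landesman and Levy \cite[Theorem~1.4.2]{LL}: for a finite rack, each component of the pointed Hurwitz space over $\mathbf A^1$ has, in a fixed degree, the rational homology of the colored configuration space, once every color occurs often enough. Apply it to two copies of the transpositions. Consider the space of covers with $k$ and $b-k$ branch points of the two colors and a labeled unramified fiber over $\infty$. Its $H^1$ and $H^2$ are pure of weights $2$ and $4$, so its Picard group is torsion.

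Let $Z^\circ\subset Z$ be the complement of the fibers over $p_1,\dots,p_b,\infty$. The coordinate change $p\mapsto1/(p-z)$ identifies the product of the above space and $\mathbf A^1$ with a finite cover of the total space of $Z^\circ$. Hence $\Pic Z^\circ_{\K_k}$ is torsion, and so is $\Pic Z^\circ_\K$.

By irreducibility, the fiber over a constant point of $\P^1$ is a single closed point. For the same reason, the closed points over the $p_i$ with $i>k$, other than $R'$, have degree at least $(b-k)(d-2)$. Let $\Gamma\subset Z^\circ$ be a closed point of small degree that does not lie over a constant point. Choose $f$ whose divisor on $Z^\circ$ is a positive multiple of $\Gamma$.

Extend $p_1,\dots,p_b$ to a transcendence basis of $\overline\K$. Let $\partial$ be one of the partial derivatives, extended by $\partial z=0$. Then $\partial f/f$ has at most simple poles on $\Gamma$, and its other poles are bounded by $z^*(p_i)$ for a single $i$. Its degree is at most $\deg\Gamma+d_2$, so it is a function of $z$ by Lemma~\ref{lem:gonality}. Thus the ratio of any two conjugates of $f$ over $\overline\K(z)$ is killed by every $\partial$. The ratio is therefore algebraic over $\CC(z)$, and its zeros and poles lie over constant points. It follows that $\Gamma$ is a full fiber.
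\end{proof}

\subsection{An inequality of Dyson type}
Let $B$ be a smooth complete curve, over a field containing $\CC$, with a map to $X_b/(S_k\times S_{b-k})$ that meets the interior. We write $h$ for $h\cdot B$. Let $\Gamma$ be a divisor on the generic fiber of $Z$ over $B$, and denote its degree by $n(\Gamma)$. Let $e(\Gamma)$ be the intersection number of the closure of $z_*\Gamma$ in $\P^1\times B$ with a constant section. Let $\|\Gamma\|^2$ be the N\'eron--Tate height of $\Gamma-n(\Gamma)z^*(\infty)/d_2$, that is, minus the square of an extension orthogonal to all vertical curves. Put
\[ \hat h(B)=\min_{\Xi\text{ special}}\|R'+\Xi\|^2.\]

\begin{proposition}\label{prop:dyson}
Suppose that $k\ge k_0$ and that the function field of $B$ is purely transcendental over $\K_k$. Let $E\ge mR'$ be an effective divisor of degree at most $Cubd$. Suppose that it is linearly equivalent to the sum of $u\sum_iT_i$, a special divisor, and a multiple of $z^*(\infty)$. Then
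\[ \frac{e(E)}{d_2}\ge c\,\frac{m^2}{ubd}\,\hat h(B)-C\,\frac ud\,h.\]
\end{proposition}
\begin{proof}
We first show that every reduced effective divisor $\Gamma$ satisfies
\begin{equation}\label{eq:adjunction}
\|\Gamma\|^2\le Cd^{-2}\,(n(\Gamma)+bd)\,(e(\Gamma)+dh).
\end{equation}
After a base change, the normalization of $\P^1\times B$ in $Z$ is ramified only along $\Gamma_0=\frac12\sum T_i$. We have $n_0=n(\Gamma_0)=(2d-3)b$ and $e_0=e(\Gamma_0)=(2d-3)h$. Use Mumford's intersection pairing on this normal surface, and put $|\Gamma|^2=2ne/d_2-\Gamma^2$. This is minus the square of the projection of $\Gamma$ orthogonal to the two rulings. By the Hodge index theorem $|\cdot|$ is a seminorm, and $\|\Gamma\|\le|\Gamma|$.

Adjunction and the Riemann--Hurwitz formula give $\Gamma^2\ge-\Gamma\cdot\Gamma_0$. In particular $|\Gamma_0|^2\le2n_0e_0/d_2$, and in general
\[ |\Gamma|^2\le(2ne+n_0e+ne_0)/d_2+|\Gamma_0|\,|\Gamma|.\]
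Hence $|\Gamma|^2\le4(n+n_0)(e+e_0)/d_2$, which proves \eqref{eq:adjunction}.

By Proposition~\ref{prop:points}, $E$ is the sum of a divisor $m'R'$ with $m'\ge m$, a special divisor, a pullback from $\P^1$, and a divisor $E_1$ whose components have degree at least $cbd$. Each of these components satisfies $\|\Gamma\|^2\le Cd^{-2}n(e+nh/b)$. By the triangle and Cauchy--Schwarz inequalities, so does $E_1$. Also $\|\sum T_i\|^2\le Cbh$. The linear equivalence now gives
\[ m^2\hat h(B)\le\Big(\|E_1\|+u\Big\|\sum T_i\Big\|\Big)^2\le C\,\frac{ub}d\,\big(e(E)+udh\big).\qedhere\]
\end{proof}

\subsection{The Betti form}
We need a lower bound for $\hat h(B)$ on curves about which we know very little. For a special divisor $\Xi$, let $\omega_\Xi$ be the Betti form of the degree zero class of $R'+\Xi$. It is a smooth closed semipositive $(1,1)$-form on the interior of $X_b$. Suitably normalized, it satisfies $\int_B\omega_\Xi=\|R'+\Xi\|^2$ \cite[Theorem~B]{GV}; see also \cite{CGHX}. We will bound its volume from below, starting with a family of small genus.

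\begin{lemma}\label{lem:block}
Let $p$ be a large prime and $\sigma\in S_p$ a $p$-cycle. Consider the quadruples of transpositions for which $\sigma t_1t_2t_3t_4$ is a $p$-cycle. Each gives a family of degree $p$ covers, over a finite cover of the $y$-line, with monodromy $\sigma$ at $0$ and $t_i$ at $1,2,3,y$. Let $\beta$ be the height $\|\sum r_i\|^2$ on its curve of pairs, divided by the degree of the base. Then the sum of $\beta$ over all quadruples is at least $cp^7$.
\end{lemma}
\begin{proof}
Consider the orthogonal projection from functions on ordered pairs to those with zero row and column sums. Let $\chi_t$ be the projection of the indicator of the two pairs forming the transposition $t$. The number $\frac12\langle\chi_t,\chi_{t'}\rangle$ equals
\[ x_0=\frac{p-3}{p-1},\qquad x_1=-\frac{x_0}{p-2},\qquad x_2=\frac2{(p-1)(p-2)},\]
according as $t,t'$ are equal, overlapping, or disjoint. The projection is a self-adjoint idempotent correspondence, so it does not increase heights. It takes our class to $\xi=\frac12\sum\chi_{t_i}z^*(p_i)$.

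On the admissible model the four branch sections are disjoint, with squares $-1,-1,-1,-3$. So $-\xi^2=3x_0$, or $x_0$ for each collision of $y$ with $1,2,3$. A $p$-cycle and a transposition generate $S_p$. Hence $\xi$ has degree zero on all components of fibers, except those over the new line at these three collisions. There the vertical correction to the height is $-\frac14\langle\bar\chi,\bar\chi\rangle$, where $\bar\chi$ is the average of $\chi_t+\chi_{t'}$ under the group generated by $t,t'$.

A collision therefore contributes $-x_0$, $\frac13x_0-\frac43x_1$, or $-x_2$ in the three cases. The equal case occurs for at most $p^6$ quadruples and the disjoint case for at most $p^8$. The overlapping case occurs for at least $3\binom p3\cdot2\binom p4$ quadruples, namely those for which $\sigma tt'$ is also a $p$-cycle.
\end{proof}

\begin{proposition}\label{prop:betti}
Let $\Xi$ be special and $0<\epsilon\le1$. The class $h$ is represented by a smooth semipositive form $\eta$ on $(\P^1)^b$ such that
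\[ \frac1{b!^2}\int_{X_b}\Big(\omega_\Xi+\epsilon\,\frac bd\,\eta\Big)^b\ge\big(c\,\epsilon^{4/5}d\big)^b.\]
\end{proposition}
\begin{proof}
Choose a prime $p$ with $d/2<p\le d$, and put $q=\lceil b/5\rceil$. As $t\to0$, let the target degenerate to a chain $P_0,\dots,P_{q+3}$, with coordinate $z/t^i$ on $P_i$. Put four branch points at $1,2,3,y_i$ on each of $P_1,\dots,P_{q+2}$. Put $p-1$ on $P_{q+3}$, and all others, including $p_1,\dots,p_k$, on $P_0$. We let $y_2,\dots,y_{q+1}$ move and fix the rest.

Consider the covers whose monodromy at every node is a $p$-cycle on one fixed set of $p$ letters, and whose transpositions on $P_1,\dots,P_{q+3}$ lie in this set. For $1\le i\le q+2$, the pairs from this set form one component $Z_i$ over $P_i$.

Let $\Omega$ be the period matrix of $Z$, let $a$ be the Abel--Jacobi image of our divisor, and put $v=(\operatorname{Im}\Omega)^{-1}\operatorname{Im}a$. Up to a universal constant, $\omega_\Xi$ is the Hermitian square of $da-d\Omega\,v$ with respect to $(\operatorname{Im}\Omega)^{-1}$. As $t\to0$, both $\Omega$ and $a$ extend holomorphically, apart from constant multiples of $\log t$ in the entries indexed by loops of the dual graph \cite[Chapter~III]{Fay}. So $(\operatorname{Im}\Omega)^{-1}$ tends to the inverse of the blocks of the components, and the loop entries of $v$ tend to constants.

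Hence $\omega_\Xi$ converges, locally uniformly in the $y_i$, to a sum of Betti forms on the components. The divisor on a component is the limit of ours plus a combination of the nodes. The coefficients of the nodes form the electrical current in the dual graph that restores degree zero. The $p-1$ nodes joining $Z_i$ to $Z_{i+1}$ have equal thickness, so they carry equal currents. For $2\le i\le q+1$, the contribution of $Z_i$ is therefore the Betti form of Lemma~\ref{lem:block}.

All but $3d$ of the transpositions on $P_0$ can be chosen freely, and the $q$ moving labels can be assigned in $q!$ ways. For small $t$, the integral of $\omega_\Xi^q$ over the covers with the given $b-q$ fixed branch points is thus at least
\[ \frac{q!^2}{2\,d!}\binom d2^{b-4q-5d}(cd^7)^q\ge q!^2\,c^b\,d^{2b-q}.\]
Choose $\eta=\sum\eta_i$ with the forms $\eta_i$ of the fixed labels concentrated near their positions. Keeping one term of the multinomial expansion, we get the lower bound $c^b\epsilon^{b-q}d^b\,q!\,b^{b-q}/b!$. This suffices, since $q!\,b^{b-q}\ge b!$.
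\end{proof}

\section{Effective divisors}\label{sec:divisors}

In this section we prove Theorem~\ref{thm:main}. Put
\[ K=\lfloor b\,d^{-3/4}\rfloor,\qquad D_0=b/d^2.\]
For $0\le k\le K$, take the normalization of $X_b\times(\P^1)^k$ in the $k$-th fiber power of $Z$, and let $Y_k$ be its quotient by $S_b\times S_k$. It parametrizes covers with $k$ marked pairs, lying over points $z_1,\dots,z_k$.

Let $T_{ai}$ be the part of the pullback of $\{z_a=p_i\}$ where the $a$-th pair contains the ramification point. Let $T_{aa'}$ be the part of $\{z_a=z_{a'}\}$ where the two pairs share a point. Define
\[ L_k(u,D)=L+D\Big(h+\sum_a\{z_a=\infty\}\Big)+u\Big(\sum_{a,i}T_{ai}+\sum_{a<a'}T_{aa'}\Big).\]
We regard sections as rational functions with bounded poles. Let $\Sigma_k\subset Y_k$ be the locus where the marked pairs are $r_1,\dots,r_k$. Its function field is $\K_k$. Let $V_k(D,M)$ be the volume of the series of sections of $NL_k(u,D)$ whose zero divisors have multiplicity at least $NM$ along $\Sigma_k$. Thus $V_0(D,M)$ is $v(b,D)$ for $M\le0$, and zero for $M>0$.

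\subsection{Sections of high multiplicity}

\begin{proposition}\label{prop:rare}
Let $1\le u\le\log d$.
\begin{enumerate}
\item For $0<D\le3b/d$ we have $V_k(D,0)\le\dfrac{(Cubd)^k}{k!}\,v(b,D+Cuk/d)$.
\item We have $V_K(3D_0,b)\le\rho^b\exp\Big(-\dfrac{cb}{\sqrt d\,\log^2d}\Big)$.
\end{enumerate}
\end{proposition}
\begin{proof}
We remove the marked pairs one at a time. Let $k<K$ and $0<D\le4b/d$.

\emph{Step 1: leading forms.}
Let $\mathcal E$ be the exceptional divisor of the blowup of $\Sigma_k$, and let $n$ be its dimension. Its function field is purely transcendental over $\K_k$. Let $W(D,x)$ be the series on $\mathcal E$ of leading forms of the sections of $L_k(u,D)$ of multiplicity $x$. Except at two values of $x$, it is zero or birational \cite{BFJ}, and
\[ V_k(D,M)=\int_M^\infty\vol W(D,x)\,dx.\]
For $k=0$ we take $\mathcal E=Y_0$, and the integral is replaced by the value at $x=0$.

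Pull back the divisor and the multiplicity condition defining $V_{k+1}(D,M)$ to the family $Z$ over $Y_k$. Taking leading forms along $\Sigma_k$ gives series $U(x)$ on the family $Z$ over $\mathcal E$, with
\[(k+1)V_{k+1}(D,M)=\int\vol U(x)\,dx.\]
On the generic fiber, a member $f$ of $U(x)_N$ is a section of $N\mathcal A$, where
\[ \mathcal A=u\sum_iT_i+u\sum_{i\le k}T_i+D\,z^*(\infty),\qquad\deg\mathcal A\le Cubd.\]
It vanishes to order at least $N(M-x)$ along $R'$. In particular, $U(x)=0$ unless $x\ge M-Cud$.

Put $\Pi=\big(\prod_i(z-p_i)\prod_{a\le k}(z-z_a)\big)^{(4d-6)u}$, and let $\Nm$ be the norm from $Z$ to $\P^1$. For a section $f$ of $NL_{k+1}(u,D)$, the product $\Pi^N\Nm f$ is a polynomial in $z$. Its coefficients are sections of $Nd_2L_k(u,D+4u/d)$. Passing to leading forms, we see that for $f\in U(x)_N$ the coefficients lie in $W(D+4u/d,x)_{Nd_2}$.

\emph{Step 2: counting along a generic flag.}
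We may replace $U(x)$ by a subseries generated in one degree $N_0$. Let $N_0d_2P$ be the moving part of $W(D+4u/d,x)_{N_0d_2}$, free and birational on a smooth model of $\mathcal E$. Then the coefficients of $\Pi^N\Nm f$ are sections of $Nd_2P$ for all $N$. Indeed, along any divisor the order of the norm is a positive combination of finitely many valuations of $f$, and a general member of $U(x)_{N_0}$ minimizes all of them.

Let $P^+$ be the sum of $P$ and a semiample class, and let $A$ be a free multiple of $P^+$. Cut by $n$ generic members of $|A|$, working over the field generated by their coefficients. We get a flag that ends with a curve $B$ and a closed point of degree $A^n$. The function field of $B$ is purely transcendental over that of $\mathcal E$, hence over $\K_k$.

A member $f$ of $U(x)_N$ has successive orders $a_1,\dots,a_n\ge0$ along the flag, and its norm has orders $d_2a_i$. Let $E$ be the zero divisor, on the generic fiber over $B$, of the leading coefficient of $f$. Then $e(E)$ is the height of the corresponding norm polynomial, so
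\begin{equation}\label{eq:flag}
(a_1+\dots+a_n)\,A\cdot B\le NP\cdot B-e(E)/d_2.
\end{equation}
Each value of $(a_i)$ accounts for a space of dimension at most $A^n(N\deg\mathcal A+1)$. Suppose that the right side of \eqref{eq:flag} is always at most $(1-\vartheta)NP^+\cdot B$. Counting lattice points in a simplex then gives
\begin{equation}\label{eq:count}
\vol U(x)\le e^{-\vartheta n}\deg\mathcal A\cdot\vol P^+.
\end{equation}
We can always take $P^+=P$ and $\vartheta=0$, so
\begin{equation}\label{eq:trivial}
\vol U(x)\le Cubd\,\vol W(D+4u/d,x).
\end{equation}
Integrating and iterating proves (1).

\emph{Step 3: the gain from vanishing along $R'$.}
Now let $D\le b/d$ and $k\ge k_0$. Put $m=b/(2K)$ and suppose that $x\le M-m$. Proposition~\ref{prop:dyson} gives
\begin{equation}\label{eq:gain}
e(E)/d_2\ge N\big(\theta\,\hat h(B)-C(u/d)\,h\cdot B\big),\qquad\theta=\frac{cm^2}{ubd}.
\end{equation}

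We need some explicit sections. Put $s(z)=\prod_i(z-p_i)$. Consider the symmetric polynomials in $s(z_1),\dots,s(z_k)$ that have degree at most $N$ in each variable and are homogeneous of degree $N\ell$. They are sections of $Nb(h+\sum\{z_a=\infty\})$ of multiplicity $2N\ell$ along $\Sigma_k$. Multiplying by them shows that $\vol W(D',x)\le\vol W(D'+b/d,x+y)$ for $0\le y\le2k/d$. By (1) and Theorem~\ref{thm:volume},
\begin{equation}\label{eq:crude}
\vol W(D',x)\le d\,V_k(D'+b/d,0)\le(Cd)^b\qquad\text{for }D'\le2b/d.
\end{equation}
Let $\Theta_0$ be the moving part of the leading forms of these sections for $\ell=k/2$. On a general fiber $\P^{k-1}$ of $\mathcal E\to\Sigma_k$, it is the toric class of the middle slice of the cube $[0,2]^k$. Its volume there is at least $1/k$. For a small absolute constant $\epsilon$, to be chosen later, put
\[ \Theta=\frac\epsilon d\,(bh+\Theta_0),\qquad P^+=P+C\frac ud\,h+\theta\,\Theta,\qquad D'=D+C\frac ud+2\epsilon\theta\,\frac bd.\]
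Multiplying sections gives $\vol P^+\le\vol W(D',x+\epsilon\theta k/d)$.

We claim that
\begin{equation}\label{eq:KT}
\hat h(B)+\Theta\cdot B\ge c\,\epsilon^{4/5}\,P^+\cdot B.
\end{equation}
Choose $\Xi$ attaining the minimum in $\hat h(B)$, and pass to the cover of $\mathcal E$ on which the branch points are ordered. Let $\Omega$ be the sum of $\omega_\Xi$ and a semipositive form representing $\Theta$, where $h$ is represented as in Proposition~\ref{prop:betti}. It has finite mass, so it extends to a closed positive current. The class of this current has volume at least $\int\Omega^n/n!$ \cite{Bo}. The Khovanskii--Teissier inequality for big classes \cite{BFJ} therefore gives
\[ \frac{\hat h(B)+\Theta\cdot B}{P^+\cdot B}\ge\Big(\frac{\int\Omega^n}{(P^+)^n}\Big)^{1/n}\ge\Big(\frac{(c\,\epsilon^{4/5}d)^b\,(\epsilon/d)^{k}/k}{(Cd)^b}\Big)^{1/n}.\]
The second step uses Proposition~\ref{prop:betti}, the fiber volume of $\Theta_0$, and \eqref{eq:crude}. Since $n\ge b$ and $k\le b\,d^{-3/4}$, the claim follows for large $d$.

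By \eqref{eq:gain} and \eqref{eq:KT}, we can take $\vartheta=c\,\epsilon^{4/5}\theta$ in \eqref{eq:count}. Use this bound for $x\le M-m$, use \eqref{eq:trivial} for larger $x$, and integrate:
\begin{equation}\label{eq:recursion}
V_{k+1}(D,M)\le\frac{Cubd}{k+1}\Big(V_k(D+Cu/d,\,M-m)+e^{-c\epsilon^{4/5}\theta b}\,V_k(D',\,M-Cud)\Big).
\end{equation}
For $k<k_0$ the same inequality holds without the exponential factor, by \eqref{eq:trivial}.

\emph{Step 4: iteration.}
Apply \eqref{eq:recursion} $K$ times, starting from $V_K(3D_0,b)$. The number $\theta b$ has order $\sqrt d/u$. So $K\theta\le Cd^{-1/4}$, and the parameter $D$ stays below $b/d$. Consider one of the $2^K$ resulting terms, and suppose that it uses the second summand $j$ times. It vanishes unless $b-Km-jCud\le0$, which forces $j\ge cb/(ud)$. By Theorem~\ref{thm:volume}, it is at most
\[ \frac{(Cubd)^K}{K!}\,\rho^b\exp\big(CuK+(C\epsilon-c\,\epsilon^{4/5})\,j\theta b+o(b)\big).\]
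The constants here do not depend on $\epsilon$. Fix $\epsilon$ with $C\epsilon\le\frac12c\,\epsilon^{4/5}$. The sum of all terms is then at most $\rho^b\exp\big(CK\log d-cb/(u^2\sqrt d)\big)$, which proves (2).
\end{proof}

\subsection{Sections vanishing along the nodal divisor}
We now adapt the repeated restriction of \cite{BG}. The \emph{scaling order} of a function of the $p_i$ and $z_a$ is its order in $t$ when all these points are contracted by a factor $t$ towards a general point. Sections of $N(L+Dh)$ on $X_b$ have scaling order at least $-3Nb/2$.

For $\tau\ge-1$, let $\mathcal U(\tau)$ be the series on $Y_K$ whose degree $N$ part consists of the sections of $NL_K(2\tau+6,3D_0)$ satisfying two further conditions:
\begin{itemize}
\item as functions, they are divisible by $(p_i-p_j)^{N\tau}$ along the divisor of nonseparating nodes;
\item their scaling order is at least $-N(2b+K\tau)$.
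\end{itemize}
All the conditions are affine in $\tau$, so $\vol\mathcal U(\tau)$ is log-concave.

\begin{proposition}\label{prop:many}
There is an absolute constant $c_0>0$ such that $\vol\mathcal U(\tau_0)\ge\rho^bd^{-3K}$ for $\tau_0=\lfloor c_0\log d\rfloor$.
\end{proposition}
\begin{proof}
Put $b'=b+2K$, and let $f$ be a symmetric section of $N(L+D_0h)$ on $X_{b'}$. Let two branch points collide to form a nonseparating node, and take the leading coefficient of $f$ with respect to their difference. Do this $K$ times, always keeping the normalization connected. The result is a function on the $K$-th fiber power of $Z$ over $X_b/S_b$.

Let $Nt_1,\dots,Nt_K$ be the successive orders. Since $\gamma(t,t)=1$ for a transposition $t$, we have $t_1\ge-1$. At each stage the function is symmetric in the remaining branch points, so it has the same order along all the nonseparating nodal divisors. Hence $t_1\le\dots\le t_K=:\tau$, and the final coefficient satisfies the first condition above.

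Cauchy's estimates bound its poles. Along a divisor where two branch points meet, $f$ has a pole of order at most $N$. So when three or four branch points are at mutual distances comparable to $r$, we have $|f|=O(r^{-3N})$ or $O(r^{-6N})$ respectively. The coefficient thus has poles of order at most $N(3+\tau)$ along $T_{ai}$ and $N(6+2\tau)$ along $T_{aa'}$. It is regular where the colliding transpositions are disjoint, because there the space is locally a product. In the same way, its poles along $z_a=\infty$ have order at most $N(2D_0+2)$, and its scaling order is at least $-N(3b'/2+K\tau)$. Its poles along the boundary of $X_b$ are bounded by $NL$.

So the coefficient satisfies all the conditions defining $\mathcal U(\tau)$, apart from symmetry in the marked pairs. Dropping this symmetry multiplies the volume by $K!$. Integrating over $t_1\le\dots\le t_{K-1}\le\tau$, we get
\begin{equation}\label{eq:restrict}
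v(b+2K,D_0)\le\int_{-1}^\infty K(\tau+1)^{K-1}\vol\mathcal U(\tau)\,d\tau.
\end{equation}
The left side is at least $(cd)^{2K}\rho^b$ by Theorem~\ref{thm:volume}. By Proposition~\ref{prop:rare}(1) and Theorem~\ref{thm:volume}, the range $\tau\le\tau_0$ contributes at most $(Ce^{C\tau_0}d^{7/4})^K\rho^b$. For small $c_0$ this is at most $d^{15K/8}\rho^b$. Hence some $\tau\ge\tau_0$ has
\[\vol\mathcal U(\tau)\ge\rho^b(\tau+1)^{-K-1}.\]

On the other hand, $\mathcal U(-1)$ contains the products of sections of $L+D_0h$ with symmetric polynomials of degree at most $D_0$ in each $z_a$. Therefore
\[\vol\mathcal U(-1)\ge v(b,D_0)D_0^K/K!\ge\rho^bd^{-2K}e^{-o(b)}.\]
Interpolate between $-1$ and $\tau$ by log-concavity. Since $\frac{\tau_0+1}{\tau+1}\log(\tau+1)\le\log(\tau_0+1)$, this gives the claim.
\end{proof}

\subsection{The divisor and the slope bound}

\begin{theorem}\label{thm:divisor}
For large $d$ and all sufficiently large $g$, a positive multiple of
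\[ 72\lambda+16\,\frac b{d^2}\,h-\frac{\tau_0}2\,\delta_0\]
is effective on $\HH_{d,g}$.
\end{theorem}
\begin{proof}
Put $u=2\tau_0+6$; we may assume that $u\le\log d$. The lower bound in Proposition~\ref{prop:many} exceeds the upper bound in Proposition~\ref{prop:rare}(2). So some $f\in\mathcal U(\tau_0)_N$ has multiplicity less than $Nb$ along $\Sigma_K$.

Order the branch points, and use the local coordinates $\zeta_a=\sqrt{z_a-p_a}$ at $r_a$. The function $f\prod\zeta_a^{2Nu}$ has a nonzero Taylor coefficient $G$ at a monomial $\prod\zeta_a^{m_a}$ with $\sum m_a<Nb$. Up to a sign, which squaring removes, $G$ is a rational function on $X_b$. Put $m_i=0$ for $i>K$. Along a divisor $p_i=p_j$, it behaves as follows.
\begin{itemize}
\item If the transpositions are disjoint, then $G$ is regular.
\item If $i,j>K$, then $G$ has a pole of order at most $N/3$ along $\Dt$ and at most $N$ along separating nodes. It has a zero of order at least $N\tau_0$ along nonseparating nodes.
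\item In the remaining cases, Cauchy's estimate on the circles $|\zeta_a|^2=|p_i-p_j|/4$, for $a\in\{i,j\}$ with $a\le K$, bounds the pole by $N+5Nu+(m_i+m_j)/2$.
\end{itemize}
Likewise, its poles along $p_i=\infty$ have order at most $7ND_0$, and its scaling order is at least $-3Nb$.

Replace $G$ by the product of its conjugates under $S_b$, and rescale $N$ accordingly. This averages the bounds over the pairs $\{i,j\}$. The number $uK/b$ is small, and $(m_i+m_j)/2$ has average less than $N$. So $G$ is a section of $N(\mathcal M+7D_0h)$ on the space of nodal covers of a fixed $\P^1$, where
\[ \mathcal M=2\Dt+3\Dn-\frac{\tau_0}2\,\delta_0.\]

It remains to descend to $\HH$. For a cover $\phi$ and a matrix $\alpha\in GL_2$, consider
\[ (\det\alpha)^{3Nb}\prod_i(\alpha_{21}p_i+\alpha_{22})^{7ND_0}\,G(\alpha\phi).\]
By the bounds at infinity and on the scaling order, this is a polynomial in $\alpha$, homogeneous of degree $n=Nb(7D_0+6)$. So the $SL_2$-representation generated by $G$ has weights at most $n$. An irreducible summand gives an effective divisor of class $N(\mathcal M+7D_0h)+n'H$, with $n'\le n$, on the universal target over $\HH$.

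Remove any copies of $\Br$ from this divisor, intersect with $\Br$, and push forward. Since $h$ is effective, we find that $\mathcal M+(14D_0+6)h$ is effective. By \eqref{eq:relations}, $2\Dt+3\Dn=72\lambda+18h-15\Dn$, and the theorem follows.
\end{proof}

\begin{corollary}\label{thm:slope}\label{cor:slope}
Let $B\to\HH_{d,g}$ be a complete curve whose general member is simply branched and lies outside the divisor of Theorem~\ref{thm:divisor}. Then $\delta\cdot B\le(C/\log d)\,\lambda\cdot B$.
\end{corollary}
\begin{proof}
Theorem~\ref{thm:divisor} and Proposition~\ref{prop:hodge} give $\frac{\tau_0}2\,\delta_0\le(72+16\cdot48)\lambda$ on $B$. The same proposition gives $\delta_{\rm sep}\le Cd^2\lambda/b$, which is at most $\lambda/\log d$ for large $b$.
\end{proof}

\end{document}
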